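\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\KL}{KL}
\newcommand{\uR}{u_{\mathrm{RSE}}}
\newcommand{\btp}{\beta_2\mathrm{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Approximability of Robust Stackelberg Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robust Stackelberg equilibrium ($\delta$-RSE), the leader commits to the mixed strategy that does best against the worst of the follower's $\delta$-optimal responses. Gan, Han, Wu and Xu ruled out an FPTAS for this problem, gave a QPTAS, and asked whether a PTAS exists. We answer this question in two parts.

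For general games, we prove that a PTAS exists if and only if $\btp=\mathrm P$, where $\btp$ is NP restricted to witnesses of $O(\log^2)$ length. Even telling leader utility $1$ from leader utility at most $\eta$ is complete for this class, for every fixed $\eta\in(0,1)$. In particular, no additive error below $1$ is achievable in polynomial time unless $\mathrm{FPT}=\mathrm W[1]$.

In contrast, we give a deterministic PTAS for all games in which $\delta$ is at most a constant fraction, less than one, of the inducibility gap $\Delta$. Set $\kappa=\delta/(\Delta-\delta)$, with $\kappa=\infty$ if $\Delta\le\delta$. Our algorithm finds an $\epsilon$-optimal strategy of an $m\times n$ game in time $m^{O(\epsilon^{-2}\log\min\{m,n,2+\kappa/\epsilon\})}$ times a fixed polynomial. Reductions from circuit satisfiability and from $k$-Clique match this exponent up to a constant factor. As a corollary, the known statistical guarantee for learning a $\delta$-RSE is attained in polynomial time, in every game and for every fixed accuracy.
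\end{abstract}

\section{Introduction}

In a Stackelberg game with payoffs $u_l,u_f\in[0,1]^{m\times n}$, a leader commits to a mixed strategy $x\in\Delta^m$ and a follower then picks an action $j\in[n]$. When the follower responds optimally and breaks ties in the leader's favor, linear programming finds the best commitment \cite{CS06}. That commitment can be fragile, because a slightly suboptimal response may cost the leader almost everything. Gan, Han, Wu and Xu \cite{GHWX} therefore studied the pessimistic problem
\begin{equation}\label{eq:rse}
\max_{x\in\Delta^m}\ \min_{j\in[n]}\ u_l(x,j)\qquad\text{s.t.}\qquad u_f(x,j)>\max_{j'\in[n]}u_f(x,j')-\delta ,
\end{equation}
where the constraint restricts the inner minimum. Its solutions are the $\delta$-robust Stackelberg equilibria.

They proved three computational results. Additive error $1/(2n)$ is NP-hard to achieve (their Theorem~2). Error $\epsilon$ is achievable in time $m^{O(\epsilon^{-2}\log n)}$ (Theorem~3). Error $\delta/\Delta$ is achievable in polynomial time when the inducibility gap $\Delta$ exceeds $\delta$ (Corollary~1). These results leave constant error unresolved. Is there a PTAS? If not, can any nontrivial error be guaranteed in polynomial time? Is $\delta/\Delta$ a real barrier in games with a good inducibility gap? We answer all three questions.

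\subsection{Our Contributions}

We begin with hardness. For any fixed $\delta,\eta\in(0,1)$, we turn a circuit with $N$ inputs and $S$ gates into a game of size $2^{O(\sqrt N)}\poly(S)$. The leader's robust utility is $1$ if the circuit is satisfiable, and at most $\eta$ otherwise (Theorem~\ref{thm:hard}). The inapproximability gap thus grows from $1/(2n)$ to any constant below $1$. We also prove a converse, so that the existence of a PTAS is \emph{equivalent} to the collapse $\btp=\mathrm P$ (Corollary~\ref{cor:equiv}).

Next, we show that the problem is much easier when $\delta$ stays away from $\Delta$. With $\kappa=\delta/(\Delta-\delta)$ and input length $L$, we compute an $\epsilon$-optimal strategy deterministically in time
\[
m^{O(\epsilon^{-2}\log\min\{m,\;n,\;2+\kappa/\epsilon\})}\cdot\poly(L)
\]
(Theorem~\ref{thm:alg}). If $\delta\le 0.99\Delta$, for instance, this is a PTAS, while the earlier polynomial-time bound on the error could be as large as $0.99$. The exponent is never worse than that of the QPTAS, up to a constant factor, and it stops growing with $n$ once $n>m$. The result comes from a guarantee that holds in \emph{every} game: there is a PTAS once the follower's tolerance is reduced from $\delta$ to $(1-\gamma)\delta$, for any constant $\gamma>0$ (Theorem~\ref{thm:relax}).

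We then give reductions that match the exponent up to a constant factor (Theorem~\ref{thm:tight}). In general games, the order $\epsilon^{-2}\log L$ is optimal if satisfiability of polynomial-size circuits needs time $2^{\Omega(N)}$. For every bound $\kappa\ge 2^{12}\epsilon$, the order $\epsilon^{-2}\log(\kappa/\epsilon)$ is optimal if $k$-Clique on $\nu$ vertices needs time $\nu^{\Omega(k)}$. When $\kappa\le\epsilon$, the algorithm of \cite[Corollary~1]{GHWX} already runs in fixed polynomial time.

Finally, we make the learning algorithm of \cite{GHWX} run in polynomial time for every fixed accuracy, with no assumption on the game (Corollary~\ref{cor:learn}).

\subsection{Related Work}

Commitment against approximately optimal followers was studied experimentally by Pita et al.\ \cite{Pita} and arises in the learning results of Bai et al.\ \cite{Bai}. The closest work to ours is \cite{GHWX}. We borrow two of its ideas: a linear program that excludes a given set of bad responses, and mixing with a strategy that strongly induces one response. Yang and Zhang \cite{YZ} proved NP-hardness and gave a QPTAS for the analogous persuasion problem. Bacchiocchi et al.\ \cite{Bac} solved the analogous contract problem in polynomial time. We know of no earlier improvement on the bounds of \cite{GHWX} for \eqref{eq:rse}.

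The earlier QPTAS enumerates sparse strategies, following \cite{Alt,LMM}. We instead enumerate the mistakes of a multiplicative-weights learner \cite{AHK}. Enumerating an online learner's mistakes is an idea of Ben-David, P\'al and Shalev-Shwartz \cite{BPS}, and trading one kind of mistake against another appears in \cite{HLL}. Diakonikolas, Kane and Manurangsi \cite{DKM} learn margin halfspaces by a related scheme of guessed corrections. The additional difficulty here is that the follower's constraints, measured in units of $\delta$, have unbounded width.

Quasi-polynomial lower bounds for games usually rely on birthday repetition \cite{AIM,Rub}. Golowich \cite{Gol} recently obtained the nearly optimal dependence on $\epsilon$ for Nash equilibria and free games. A key tool there is a small set of sign vectors whose convex hull contains a scaled cube, and Lemma~\ref{lem:cube} is a statement of the same kind. Our reductions need no PCP theorem. The proof of Theorem~\ref{thm:hard} uses a Sherali--Adams style lift \cite{SA} and conditioning \cite{BRS}, in the spirit of the combinatorial gap theorem of Barto and Kozik \cite{BK}. Limited nondeterminism goes back to \cite{KF,DT}, and Papadimitriou and Yannakakis \cite{PY} used it to classify natural quasi-polynomial problems.

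The hardness route suggested in \cite{GHWX} was the Exponential Time Hypothesis (ETH). Two manuscripts of October 2026 report slightly subexponential algorithms for 3-SAT, which would refute ETH; see \cite{MIT,Kundu}. None of our results assumes ETH. We state each lower bound as an unconditional reduction and then list its consequences.

\section{Preliminaries}

\paragraph{Robust Stackelberg Equilibrium.}
We assume $m,n\ge2$ and write $\Delta^m$ for the set of distributions on $[m]$. Payoffs are extended linearly to mixed strategies. For $\delta>0$, let
\[
\BR_\delta(x)=\Big\{j: u_f(x,j)>\max_{j'}u_f(x,j')-\delta\Big\},\qquad
V_\delta(x)=\min_{j\in\BR_\delta(x)}u_l(x,j),
\]
and let $\uR(\delta)=\max_xV_\delta(x)$. The maximum is attained \cite[Proposition~1]{GHWX}. Since $\BR_\delta(x)$ grows with $\delta$, the function $\uR$ is non-increasing.

\paragraph{Inducibility Gap.}
The following quantity governs our running time.

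\begin{definition}
The \emph{inducibility gap} \cite[Definition~3]{GHWX} is
\[
\Delta=\min_{j}\ \max_{x\in\Delta^m}\ \min_{j'\ne j}\ \big(u_f(x,j)-u_f(x,j')\big).
\]
The \emph{condition number} of an instance is $\kappa=\delta/(\Delta-\delta)$ if $\Delta>\delta$, and $\kappa=\infty$ otherwise.
\end{definition}

Both numbers can be computed by solving $n$ linear programs.

\paragraph{Approximation and Running Time.}
A strategy $x$ is \emph{$\epsilon$-optimal} if $V_\delta(x)\ge\uR(\delta)-\epsilon$, where $\epsilon\in(0,1)$. All input numbers are rational, and $L$ is their total bit length. Given $x$, the value $V_\delta(x)$ is computable in polynomial time. We write $\log$ for the base-two logarithm.

\paragraph{Complexity Assumptions.}
Circuits consist of two-input NAND gates. We use $N$ for the number of inputs and $S\ge N$ for the size. The class $\btp$ contains the languages with polynomial-time verifiable witnesses of $O(\log^2L)$ bits. By the Cook--Levin construction and padding, $\btp=\mathrm P$ holds exactly when circuit satisfiability can be decided in time $2^{O(\sqrt N)}\poly(S)$. In that case a satisfying assignment can also be found in this time, by fixing the inputs one at a time. \emph{Weak ETH} asserts that for no $\alpha>0$ is 3-SAT solvable in time $O(2^{N^{1-\alpha}})$. It is equivalent to the Satisfiability Hypothesis and is not contradicted by the reported algorithms \cite{MIT}.

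\section{Hardness of Approximating $\delta$-RSE}

Our first result shows that the leader's utility is hard to approximate in almost the widest possible sense.

\begin{theorem}\label{thm:hard}
Fix rational $\delta,\eta\in(0,1)$. Given a circuit with $N$ inputs and size $S$, one can construct in time $2^{O(\sqrt N)}\poly(S)$ a game such that $\uR(\delta)=1$ if the circuit is satisfiable, and $\uR(\delta)\le\eta$ otherwise.
\end{theorem}

Before the proof, we record what the theorem excludes.

\begin{corollary}\label{cor:hard}
Fix rational $\delta,\epsilon\in(0,1)$, and suppose an algorithm computes $\epsilon$-optimal strategies at level $\delta$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If it runs in polynomial time, then $\btp=\mathrm P$ and $\mathrm{FPT}=\mathrm W[1]$.
\item If it runs in time $L^{O(\log^{1-\alpha}L)}$ for some $\alpha\in(0,1)$, then Weak ETH is false.
\item If it runs in time $L^{o(\log L)}$, then satisfiability of circuits of size $2^{O(\sqrt N)}$ is decidable in time $2^{o(N)}$.
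\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hard} with $\eta<1-\epsilon$. The output $x$ has $V_\delta(x)>\eta$ exactly when the circuit is satisfiable. Substituting $L=2^{O(\sqrt N)}\poly(S)$ gives (c) and the first part of (a). It also gives time $2^{O(N^{1-\alpha/2})}$ for 3-SAT, which proves (b). Finally, a $k$-clique in a $\nu$-vertex graph is recognized by a circuit of size $\poly(\nu)$ with $N=k\lceil\log\nu\rceil$ inputs. Here $2^{O(\sqrt N)}\le2^{O(k)}\poly(\nu)$, which completes (a).
\end{proof}

\subsection{Three Building Blocks}\label{sec:blocks}

\paragraph{Rules.}
Fix a set of leader actions. A \emph{rule} is a pair $(g_j,u_j)$, where $g_j$ is an affine function of the leader's mixed strategy and $u_j$ is a vector of leader payoffs in $[0,1]$.

\begin{lemma}\label{lem:rules}
Given $\delta\in(0,1)$, a list of rules and a default payoff $v_0\in[0,1]$, one can construct in polynomial time a game in which
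\[
V_\delta(x)=\min\big(\{v_0\}\cup\{u_j(x):g_j(x)<0\}\big)\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Give the follower a default action $0$ and one action $j$ per rule. Let the leader's payoffs against these be $v_0$ and $u_j$. Set
\[
u_f(i,0)=\frac{1+\delta}2,\qquad u_f(i,j)=\frac{1-\delta}2-\beta g_j(i),\qquad \beta=\frac{\min\{\delta,1-\delta\}}{2+2\max_{i,j}|g_j(i)|}.
\]
Then $u_f(i,j)\in(0,1/2)$, so action $0$ is always the best response. Hence $j\in\BR_\delta(x)$ exactly when $g_j(x)<0$.
\end{proof}

A \emph{guard} is a rule with $u_j=0$. It forces the inequality $g_j(x)\ge0$ on every strategy of positive value. Two guards force an equation.

\paragraph{Variables.}
To obtain variables indexed by a set $I$, we give each leader action an extra coordinate $\iota\in I\cup\{\bot\}$. The variable with index $i$ is then $|I|\cdot\Pr_x[\iota=i]$. These variables are linear in $x$ and nonnegative. The leader can set them to any vector in $[0,1]^I$, whatever the distribution of the other coordinates. Their values are otherwise controlled only by rules.

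\paragraph{Circuits.}
The \emph{linear system of a circuit} has a nonnegative variable for each gate. For a gate with variable $z$ and incoming values $y,y'$, it contains
\begin{equation}\label{eq:nand}
1-y\le z,\qquad 1-y'\le z,\qquad z\le1,\qquad z\le2-y-y'.
\end{equation}
It also requires the output variable to equal $1$. If $y,y'$ are Boolean, then \eqref{eq:nand} and $z\ge0$ hold exactly when $z=\mathrm{NAND}(y,y')$. So on a Boolean input, the system is feasible exactly when the circuit accepts.

\subsection{The Reduction}

Guards can evaluate the circuit exactly, so the task is to make its inputs Boolean. We split the input into $\sqrt N$ blocks. A leader action announces a short hash of every block, which prevents many values of a tuple of blocks from all earning a high payoff. A distribution with so few values becomes deterministic after conditioning on a constant number of blocks.

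\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\ell=\lceil\sqrt N\rceil$, $d=\lceil2/\eta\rceil$ and $r=\lceil2\log d\rceil$. After adding unused inputs, we view an assignment as $\ell$ blocks $s_1,\dots,s_\ell\in\mathbb F_2^\ell$. A \emph{history} is a sequence $\tau=((t_1,\sigma_1),\dots,(t_e,\sigma_e))$ of length $0\le e\le d$, with $t_i\in[\ell]$ and $\sigma_i\in\mathbb F_2^\ell$. We write $\tau(t,\sigma)$ for its extension by one pair.

A leader action is a triple $(A,v,\iota)$ with $A\in\mathbb F_2^{r\times\ell}$ and $v=(v_1,\dots,v_\ell)\in(\mathbb F_2^r)^\ell$. The coordinate $\iota$ provides a variable $Y_\tau$ for each history, and a variable $Z_{\tau,a}$ for each gate $a$ and each history of length less than $d$. We add guards for the following conditions.
\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item The marginal distribution of $A$ is uniform.
\item $Y_\varnothing=1$, and $\sum_\sigma Y_{\tau(t,\sigma)}=Y_\tau$ for all $t$ and all $\tau$ of length less than $d$.
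\item For each $\tau$ of length less than $d$, the linear system of the circuit holds after three substitutions. Each constant term is multiplied by $Y_\tau$. The variable of gate $a$ becomes $Z_{\tau,a}$. Bit $i$ of block $t$ becomes the sum of $Y_{\tau(t,\sigma)}$ over all $\sigma$ whose $i$th bit is $1$.
\end{enumerate}
For each history $\tau$ we also add the rule
\[
g_\tau=-Y_\tau,\qquad u_\tau(A,v,\iota)=\one\big[A\sigma_i=v_{t_i}\text{ for all }i\le e\big].
\]
Apply Lemma~\ref{lem:rules} with $v_0=1$. Since $d$ and $r$ are constants, the construction takes time $2^{O(\ell)}\poly(S)$.

First, suppose $(s_1,\dots,s_\ell)$ satisfies the circuit. Draw $A$ uniformly and put $v_t=As_t$. Set $Y_\tau=1$ if $\sigma_i=s_{t_i}$ for all $i$, and $Y_\tau=0$ otherwise. Let $Z_{\tau,a}$ be $Y_\tau$ times the value of gate $a$. All guards hold, and $u_\tau(x)=1$ whenever $Y_\tau>0$. Thus $\uR(\delta)=1$.

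Conversely, suppose $V_\delta(x)>\eta$. Then all guards hold, and $Y_\tau>0$ implies $u_\tau(x)>\eta$. For an index sequence $\mathbf t=(t_1,\dots,t_e)$ with $e\le d$, let $c(\mathbf t)$ count the histories with these indices and $Y_\tau>0$.

We claim that $c(\mathbf t)<d$. Two distinct such histories have $\sigma_i\ne\sigma_i'$ for some $i$. If both pay $1$ on an action $(A,v,\iota)$, then $A\sigma_i=A\sigma_i'$. By (G1), this has probability $2^{-r}\le d^{-2}$. If there were $d$ such histories, inclusion--exclusion would show that at least one of them pays $1$ with probability at least $d\eta-\binom d2d^{-2}>1$. This proves the claim.

By (G2), $c(\varnothing)=1$ and appending an index never decreases $c$. Start from the empty sequence, and append an index as long as some index strictly increases $c$. By the claim, this stops after at most $d-2$ steps, at a sequence $\mathbf t$ with $c(\mathbf t,t)=c(\mathbf t)$ for every $t$. Pick a history $\tau$ with indices $\mathbf t$ and $Y_\tau>0$. For each $t$, exactly one value $s_t$ has $Y_{\tau(t,s_t)}>0$, and this variable equals $Y_\tau$. Dividing (G3) by $Y_\tau$ shows that the linear system of the circuit is feasible on the Boolean input $(s_1,\dots,s_\ell)$. Hence the circuit is satisfiable.
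\end{proof}

\section{A Faster Approximation Scheme for $\delta$-RSE}

We now turn to our main algorithmic result.

\begin{theorem}\label{thm:alg}
An $\epsilon$-optimal $\delta$-RSE leader strategy can be computed deterministically in time
\[
m^{O(\epsilon^{-2}\log\min\{m,\;n,\;2+\kappa/\epsilon\})}\cdot\poly(L).
\]
In particular, for every constant $c<1$, there is a PTAS for the instances with $\delta\le c\Delta$.
\end{theorem}

We derive it from the following statement, which makes no assumption on the game.

\begin{theorem}\label{thm:relax}
Given a game, $\delta>0$, $\epsilon\in(0,1)$ and $\gamma\in[0,1/2]$, one can deterministically compute a strategy $x$ with
\[
V_{(1-\gamma)\delta}(x)\ge\uR(\delta)-\epsilon
\]
in time $m^{O(\epsilon^{-2}\log\min\{m,\;n,\;1/\gamma\})}\cdot\poly(L)$, where $1/0=\infty$.
\end{theorem}

The slack $\gamma$ is relative, so the exponent does not depend on how small $\delta$ is.

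We first describe the idea. A learner maintains an estimate $z$ of an unknown optimal strategy $x^*$. A linear program tries to exclude every response that looks bad under $z$, while keeping a high payoff against all the others. If it is infeasible, its dual points to a payoff on which $z$ and $x^*$ differ. The learner can be corrected only $O(\epsilon^{-2}\log m)$ times, so it suffices to guess the corrections. By Markov's inequality, a random guess drawn from the dual solution is right with probability $\Omega(\gamma)$. A second learner, which tracks $k$ independent samples from $x^*$, replaces this randomness.

\subsection{Searching over Corrections}

Let $p$ be a distribution on a finite set $\Omega$, and let $v\in[-1,1]^\Omega$. \emph{Updating $p$ by $v$ with step $\sigma\in(0,1/2]$} replaces $p(\omega)$ by a quantity proportional to $p(\omega)(1+\sigma v(\omega))$. The update is \emph{correct} for a target distribution $p^*$ if $\ip v{p^*-p}\ge2\sigma$. The next lemma is the standard multiplicative-weights bound; its proof is in Appendix~\ref{app}.

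\begin{lemma}\label{lem:mw}
Starting from the uniform distribution, any sequence of updates with step $\sigma$ that are correct for a fixed target has length at most $\sigma^{-2}\ln|\Omega|$.
\end{lemma}

Fix a follower action $j^\circ$ and define
\[
M_j(x)=\frac{u_f(x,j^\circ)-u_f(x,j)}\delta,\qquad K=\{x\in\Delta^m:M_j(x)\ge0\text{ for all }j\}.
\]
Thus $K$ is the polytope on which $j^\circ$ is a best response. We assume it is nonempty. Call $x\in K$ a \emph{$(\mu,\gamma)$-solution} if every $j$ satisfies $u_l(x,j)\ge\mu$ or $M_j(x)\ge1-\gamma$. For $x\in K$, this is equivalent to $V_{(1-\gamma)\delta}(x)\ge\mu$.

\begin{proposition}\label{prop:search}
Suppose a $(\mu,0)$-solution exists. Then
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item a $(\mu-\epsilon,0)$-solution can be found in time $m^{O(\epsilon^{-2}\log\min\{m,n\})}\poly(L)$;
\item for $\gamma\in(0,1/2]$, a $(\mu-\epsilon,\gamma)$-solution can be found in time $m^{O(\epsilon^{-2}\log(1/\gamma))}\poly(L)$.
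\end{enumerate}
These time bounds hold even if no solution exists, in which case the algorithms may report failure.
\end{proposition}

\begin{proof}
Let $x^*$ be a $(\mu,0)$-solution. Both algorithms explore a tree. Each node holds an estimate $z\in\Delta^m$, which is uniform at the root and is updated with step $\epsilon/8$. An update of $z$ by $v$ is therefore correct for $x^*$ when $\ip v{x^*-z}\ge\epsilon/4$. We allow at most $R=\lceil64\epsilon^{-2}\log m\rceil$ such updates along any path. By Lemma~\ref{lem:mw}, this limit never removes a node reached by correct updates.

At a node, put $Q=\{j:u_l(z,j)<\mu-\epsilon/2\}$ and
\[
f_j(x)=\begin{cases}M_j(x)-(1-\gamma)&\text{if }j\in Q,\\ u_l(x,j)-(\mu-\epsilon)&\text{if }j\notin Q,\end{cases}
\]
with $\gamma=0$ in part (a). We solve the linear feasibility problem
\begin{equation}\label{eq:lp}
x\in K,\qquad f_j(x)\ge0\quad\text{for all }j\in[n].
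\end{equation}
Any feasible point is a $(\mu-\epsilon,\gamma)$-solution, and we return it. If \eqref{eq:lp} is infeasible, we create children as described below and show that one of them is obtained by a correct update. The tree is finite, so following correct updates from the root must end at a node where \eqref{eq:lp} is feasible.

\medskip\noindent\textbf{Part (a).}
By deleting constraints one at a time, find an inclusion-minimal $J\subseteq[n]$ such that no $x\in K$ has $f_j(x)\ge0$ for all $j\in J$. The polytope $K$ has dimension at most $m-1$, so Helly's theorem gives $|J|\le\min\{m,n\}$. Create one child for each $j\in J$. It updates $z$ by $u_l(\cdot,j)$ if $j\in Q$, and by $-u_l(\cdot,j)$ if $j\notin Q$.

Since $x^*\in K$, some $j\in J$ has $f_j(x^*)<0$. If $j\in Q$, then $M_j(x^*)<1$, and hence $u_l(x^*,j)\ge\mu>u_l(z,j)+\epsilon/2$. If $j\notin Q$, then $u_l(x^*,j)<\mu-\epsilon\le u_l(z,j)-\epsilon/2$. In both cases the child for $j$ is correct. The tree has at most $2\min\{m,n\}^R$ nodes, and each takes time $\poly(L,1/\epsilon)$. This proves (a).

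\medskip\noindent\textbf{Part (b): the second learner.}
Let $k=\lceil32\epsilon^{-2}\log(8/\gamma)\rceil$ and $\Omega=[m]^k$. Each node also holds a distribution $P$ on $\Omega$, which is uniform at the root and is updated with step $\gamma/8$. Its target is the product distribution $P^*=(x^*)^{\otimes k}$. An update of $P$ by $v$ is correct when $\ip v{P^*-P}\ge\gamma/4$. We allow at most $R'=\lceil64k\gamma^{-2}\log m\rceil$ updates of $P$ along any path. Again, Lemma~\ref{lem:mw} shows that correct paths respect this limit.

For $j\in[n]$ and $\omega\in\Omega$, define
\[
\phi_j(\omega)=\one\Big[\tfrac1k\textstyle\sum_{i=1}^ku_l(\omega_i,j)\ge\mu-\epsilon/8\Big].
\]
Since $\exp(-k\epsilon^2/32)\le\gamma/8$, Hoeffding's inequality gives
\begin{align}
u_l(x^*,j)\ge\mu&\ \Longrightarrow\ \ip{\phi_j}{P^*}\ge7/8,\label{eq:high}\\
u_l(x^*,j)<\mu-\epsilon/4&\ \Longrightarrow\ \ip{\phi_j}{P^*}\le\gamma/8.\label{eq:low}
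\end{align}

\medskip\noindent\textbf{Part (b): branching.}
If \eqref{eq:lp} is infeasible, the minimax theorem gives a distribution $\lambda$ on $[n]$ with $\sum_j\lambda_jf_j(x)<0$ for all $x\in K$. We compute it by linear programming. Let $\alpha$ be $\lambda$ conditioned on $[n]\setminus Q$, and let $\pi$ be $\lambda$ conditioned on $Q$. Each is defined only if the conditioning event has positive mass. Write $\phi_\pi=\sum_j\pi_j\phi_j$. The children are as follows, and each changes only one of $z$ and $P$.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item If $\alpha$ is defined, one child updates $z$ by $-\sum_j\alpha_ju_l(\cdot,j)$.
\item If $\pi$ is defined and $\ip{\phi_\pi}P<\gamma/2$, one child updates $P$ by $\phi_\pi$.
\item If $\pi$ is defined and $\ip{\phi_\pi}P\ge\gamma/2$, pick $j\in Q$ with $\ip{\phi_j}P\ge\gamma/2$. One child updates $z$ by $u_l(\cdot,j)$, and another updates $P$ by $-\phi_j$.
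\end{enumerate}

Because $\sum_j\lambda_jf_j(x^*)<0$, one of the following two cases holds.

In the first case, $\alpha$ is defined and $\sum_j\alpha_jf_j(x^*)<0$. Then
\[
\sum_j\alpha_ju_l(x^*,j)<\mu-\epsilon\qquad\text{and}\qquad\sum_j\alpha_ju_l(z,j)\ge\mu-\epsilon/2,
\]
so child (C1) is correct.

In the second case, $\pi$ is defined and $\sum_j\pi_jM_j(x^*)<1-\gamma$. All $M_j(x^*)$ are nonnegative because $x^*\in K$. By Markov's inequality, the actions with $M_j(x^*)<1$ have $\pi$-mass greater than $\gamma$. Each of them satisfies $u_l(x^*,j)\ge\mu$, so \eqref{eq:high} yields $\ip{\phi_\pi}{P^*}\ge7\gamma/8$. If (C2) applies, its child is therefore correct. Otherwise (C3) applies, with some $j\in Q$. If $u_l(x^*,j)\ge\mu-\epsilon/4$, the update of $z$ is correct because $u_l(z,j)<\mu-\epsilon/2$. If not, \eqref{eq:low} gives $\ip{-\phi_j}{P^*-P}\ge\gamma/2-\gamma/8$, and the update of $P$ is correct.

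\medskip\noindent\textbf{Part (b): running time.}
Every node has at most two children that update $z$ and at most one that updates $P$. So at most $2^a\binom{a+b}a$ nodes are reached by $a$ updates of $z$ and $b$ updates of $P$. The tree therefore has at most
\[
(R+1)(R'+1)\,2^R\binom{R+R'}R\le(R+1)(R'+1)\big(2e(1+R'/R)\big)^R
\]
nodes. Since $R'/R=O(\gamma^{-2}\log(1/\gamma))$, this is $(1/\gamma)^{O(R)}=m^{O(\epsilon^{-2}\log(1/\gamma))}$.

The linear programs depend on the node only through the set $Q$. Hence every update vector has entries of $\poly(L)$ bits, and each unnormalized weight is a product of at most $R+R'$ factors of that length. A node thus takes time $\poly(m^k,L,R,R')$, which is within the stated bound.
\end{proof}

\subsection{From the Search to an Approximate Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Run Proposition~\ref{prop:search} with accuracy $\epsilon/2$, for every $j^\circ$ with $K\ne\varnothing$ and every multiple $\mu$ of $\epsilon/2$ in $[0,1]$. Use part (a) if $\min\{m,n\}\le1/\gamma$, and part (b) otherwise. Return the output with the largest value of $V_{(1-\gamma)\delta}$.

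To see that this works, let $j^\circ$ be a best response to an optimal strategy $x^*$. Let $\mu$ be the largest multiple of $\epsilon/2$ not exceeding $\uR(\delta)$. Then $x^*$ is a $(\mu,0)$-solution, so this run returns $x$ with $V_{(1-\gamma)\delta}(x)\ge\mu-\epsilon/2\ge\uR(\delta)-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $\kappa=\infty$, use Theorem~\ref{thm:relax} with $\gamma=0$. Otherwise set $\gamma=\min\{1/2,\epsilon/(2\kappa)\}$, so that $1/\gamma\le(2+\kappa/\epsilon)^2$. Use Theorem~\ref{thm:relax} to find $x$ with $V_{(1-\gamma)\delta}(x)\ge\uR(\delta)-\epsilon/2$.

We restore the lost tolerance by the mixing argument of \cite[Theorem~1]{GHWX}. Let $j^\circ$ be a best response to $x$. By linear programming, find $x^\circ$ under which $j^\circ$ beats every other response by at least $\Delta$. Output $\hat x=(1-w)x+wx^\circ$, where $w=\gamma\kappa\le\epsilon/2$. For every $j\notin\BR_{(1-\gamma)\delta}(x)$,
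\[
u_f(\hat x,j^\circ)-u_f(\hat x,j)\ge(1-w)(1-\gamma)\delta+w\Delta\ge\delta-\gamma\delta+w(\Delta-\delta)=\delta .
\]
Thus $\BR_\delta(\hat x)\subseteq\BR_{(1-\gamma)\delta}(x)$, and $V_\delta(\hat x)\ge(1-w)V_{(1-\gamma)\delta}(x)\ge\uR(\delta)-\epsilon$.
\end{proof}

The search also provides the converse of Theorem~\ref{thm:hard}.

\begin{corollary}\label{cor:equiv}
Fix rational $\delta_0,\epsilon_0\in(0,1)$. The following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\epsilon_0$-optimal strategies at level $\delta_0$ can be computed in polynomial time;
\item $\delta$-RSE has a PTAS for all games, with $\delta$ part of the input;
\item $\btp=\mathrm P$.
\end{enumerate}
Moreover, for fixed rational $\eta\in(0,1)$, the promise problem of distinguishing $\uR(\delta_0)=1$ from $\uR(\delta_0)\le\eta$ is $\btp$-complete.
\end{corollary}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Corollary~\ref{cor:hard}. Assume (iii). In Proposition~\ref{prop:search}(a), a node is specified by its path from the root, which takes $O(\epsilon^{-2}\log^2L)$ bits. Given the path, we can construct and solve \eqref{eq:lp} in time $\poly(L,1/\epsilon)$. Finding a feasible node is thus an instance of circuit satisfiability with $\sqrt N=O(\epsilon^{-1}\log L)$. By (iii) it takes time $L^{O(1/\epsilon)}$. Enumerating $j^\circ$ and $\mu$ as before gives (ii).

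The promise problem is hard by Theorem~\ref{thm:hard}. For membership, take $\mu=1$ and $\epsilon=(1-\eta)/2$, guess $j^\circ$ and a path, and accept if \eqref{eq:lp} is feasible there.
\end{proof}

Although some levels $\delta$ are hard, a fixed game has few of them.

\begin{corollary}\label{cor:most}
For $\epsilon,\zeta\in(0,1)$, there is an algorithm with running time $m^{O(\epsilon^{-2}\log(2/(\epsilon\zeta)))}\poly(L)$ that, in every game, returns a $2\epsilon$-optimal strategy for all $\delta\in(0,1]$ outside a set of Lebesgue measure at most $\zeta$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:relax} with $\gamma=\epsilon\zeta/2$ at level $\delta/(1-\gamma)\le\delta+2\gamma$. The output satisfies $V_\delta(x)\ge\uR(\delta+2\gamma)-\epsilon$. Since $\uR$ is non-increasing with values in $[0,1]$, we have $\int_0^1(\uR(\delta)-\uR(\delta+2\gamma))\,d\delta\le2\gamma$. The nonnegative integrand therefore exceeds $\epsilon$ on a set of measure at most $2\gamma/\epsilon=\zeta$.
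\end{proof}

\section{Optimality of the Exponent}

We next match the dependence of Theorem~\ref{thm:alg} on $\epsilon$ and $\kappa$.

\begin{theorem}\label{thm:tight}
Let $\epsilon\in(0,1/9]$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Fix a rational $\delta\in(0,1)$. Circuit satisfiability reduces, in time $2^{O(\epsilon\sqrt N)}\poly(S,1/\epsilon)$, to computing an $\epsilon$-optimal strategy at level $\delta$.
\item Let $\kappa^*\ge2^{12}\epsilon$. For some $k=\Theta(\epsilon^{-2}\log(\kappa^*/\epsilon))$, the $k$-Clique problem on $\nu$ vertices reduces, in time $\poly(\nu,1/\epsilon,\kappa^*/\epsilon)$, to computing an $\epsilon$-optimal strategy in an instance with $\kappa\le\kappa^*$.
\end{enumerate}
The implied constants do not depend on $\epsilon$ or $\kappa^*$.
\end{theorem}

We spell out the consequences before the proof. By (a), running time $L^{c\epsilon^{-2}\log L}$ for a fixed $\epsilon$ would decide satisfiability of polynomial-size circuits in time $2^{O(cN)+o(N)}$. If that problem needs time $2^{\Omega(N)}$, then $c$ is bounded below by a positive constant independent of $\epsilon$. Taking $\epsilon=\Theta(N^{-1/2})$ instead shows that Weak ETH excludes time $\exp(\epsilon^{-2+\alpha}\log^{O(1)}L)$ for every $\alpha>0$.

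By (b), running time $O(L^E)$ with $E\ge1$, for fixed $\epsilon$ and $\kappa^*$, would solve $k$-Clique in time $\nu^{O(E)}$. If $k$-Clique needs time $\nu^{\Omega(k)}$, then $E=\Omega(\epsilon^{-2}\log(\kappa^*/\epsilon))$. Under the weaker assumption $\mathrm{FPT}\ne\mathrm W[1]$, part (b) excludes running time $f(\epsilon)\poly(L)$ for computable $f$, even when $\delta\le\Delta/2$.

\subsection{Simulating Boolean Variables}

A \emph{mixed system} is a list of rational affine inequalities $g(b,z)\ge0$ in variables $b\in\mathbb R^N$ and $z\in\mathbb R^{N'}$. It is \emph{solvable} if it has a solution with $b\in\{0,1\}^N$ and $z\in[0,1]^{N'}$. It is \emph{$\xi$-solvable} if there are $z\ge0$ and $b$, within distance $\xi$ of $\{0,1\}^N$ in the maximum norm, such that every inequality has $g(b,z)\ge-\xi$.

\begin{proposition}\label{prop:sim}
Let $h,p,\ell$ be positive integers, and consider a mixed system of bit length $S$ with $N\le hp^2\ell$. Each of the following can be constructed in time $\poly(2^h,2^\ell,p,S)$:
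\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item for any fixed rational $\delta\in(0,1)$, a game in which $\uR(\delta)\le1/2$ unless the system is $0$-solvable;
\item a game and a level $\delta$ with $\kappa\le64\cdot2^\ell/p$, in which $\uR(\delta)\le1/2$ unless the system is $(1/64)$-solvable.
\end{enumerate}
In both games, $\uR(\delta)\ge1/2+1/(8p)$ if the system is solvable.
\end{proposition}

The factor $p^2$ comes from the next lemma, which is proved in Appendix~\ref{app}. Compare the scaled-hypercube construction of \cite{Gol}.

\begin{lemma}\label{lem:cube}
Let $T=hp^2$ and $\theta=1/(2p)$. In time $\poly(2^h,p)$, one can list a set $W\subseteq\{-1,1\}^T$ whose convex hull contains $[-\theta,\theta]^T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Let $T,\theta,W$ be as in Lemma~\ref{lem:cube}, and put $q=2^\ell$. After adding unused variables, we view $b$ as $T$ blocks of $\ell$ bits. For $a,s\in\{0,1\}^\ell$, write $\chi_a(s)=(-1)^{a\cdot s}$.

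\medskip\noindent\textbf{The common construction.}
A \emph{core action} of the leader is a triple $(a,w,\iota)$ with $a\in\{0,1\}^\ell$ and $w\in W$. As in Section~\ref{sec:blocks}, the coordinate $\iota$ provides the variables $z$, together with a variable $Y_{t,s}$ for each $t\in[T]$ and $s\in\{0,1\}^\ell$. Define $b_{t,i}=\sum_{s:s_i=1}Y_{t,s}$. We add guards for the inequalities of the mixed system and for the equations $\sum_sY_{t,s}=1$.

For each triple $j=(t,s,s')$ with $s\ne s'$, we add a \emph{test} rule
\[
g_j=\sum_{s''\ne s}Y_{t,s''}-1,\qquad u_j=\frac{1+G_j}2,\qquad\text{where } G_j(a,w,\iota)=w_t\,\frac{\chi_a(s)-\chi_a(s')}2\in[-1,1].
\]
Note that $G_{t,s,s'}=-G_{t,s',s}$. The default payoff is $v_0=1/2+\theta/4=1/2+1/(8p)$.

Suppose the system has a solution whose Boolean part has blocks $s^1,\dots,s^T$. Define the \emph{intended strategy} $x$ as follows. Draw $a$ uniformly. Given $a$, draw $w\in W$ with $\E[w_t\mid a]=\theta\chi_a(s^t)$ for every $t$, which Lemma~\ref{lem:cube} permits. Set $Y_{t,s}=\one[s=s^t]$, and set $z$ as in the solution. By orthogonality of characters,
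\begin{equation}\label{eq:honest}
G_{t,s,s'}(x)=\tfrac\theta2\big(\one[s=s^t]-\one[s'=s^t]\big).
\end{equation}
All guards hold. A test $(t,s,s')$ with $s\ne s^t$ has $g_j(x)=0$. A test with $s=s^t$ has $g_j(x)=-1$ and pays exactly $v_0$.

For the other direction, we prove a claim that tolerates errors.

\medskip\noindent\emph{Claim. Let $x$ be a distribution on core actions and let $\gamma\ge0$. Suppose every guard has $g_j(x)\ge-\gamma$, and every test has $g_j(x)\ge-\gamma$ or $G_j(x)>0$. Then the system is $2q\gamma$-solvable.}

\medskip
The guards give $|\sum_sY_{t,s}-1|\le\gamma$. If $Y_{t,s}>2\gamma$, then every test $(t,s,s')$ has $g_j(x)<-\gamma$, so $G_{t,s,s'}(x)>0$ for all $s'\ne s$. By antisymmetry, this holds for at most one $s$ in each block. We can therefore choose $s^t$ so that $Y_{t,s}\le2\gamma$ for all $s\ne s^t$. If bit $i$ of $s^t$ is $0$, then $0\le b_{t,i}\le q\gamma$. If it is $1$, then $1-\gamma-q\gamma\le b_{t,i}\le1+\gamma$. So $b$ is within $2q\gamma$ of a Boolean vector. The remaining guards give the inequalities of the system up to $\gamma$, which proves the claim.

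\medskip\noindent\textbf{Part (a).}
Apply Lemma~\ref{lem:rules} to these rules. The intended strategy has value $v_0$. Any strategy of value greater than $1/2$ satisfies the claim with $\gamma=0$.

\medskip\noindent\textbf{Part (b).}
We must now make every follower action inducible without letting the leader profit from doing so. Put $\kappa_0=64q/p$ and $\Gamma=1+1/\kappa_0$. For each test $j$, add the further guard
\begin{equation}\label{eq:cap}
(\theta-2G_j)/\kappa_0\ge0 .
\end{equation}
The intended strategy satisfies it by \eqref{eq:honest}.

The follower has a default action $0$ and one action per rule. On core actions, the leader's payoffs are $v_0$ and $u_j$ as before, and we define follower costs $c_0=0$ and $c_j=1+g_j$. For each follower action $j$, including $0$, add a leader action $r_j$ with
\[
u_l(r_j,\cdot)=0,\qquad c_j(r_j)=-\Gamma,\qquad c_{j'}(r_j)=0\quad(j'\ne j).
\]
Let $\delta=1/(2\max_{i,j}|c_j(i)|)$ and $u_f(i,j)=1/2-\delta c_j(i)\in[0,1]$. Then
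\[
\BR_\delta(x)=\Big\{j:c_j(x)<\min_{j'}c_{j'}(x)+1\Big\}.
\]
The actions $r_j$ show that $\Delta\ge\Gamma\delta$, so $\kappa\le\kappa_0$.

Under the intended strategy, the default action and the tests with $s=s^t$ have cost $0$ and pay $v_0$. All other actions have cost at least $1$. Hence $\uR(\delta)\ge v_0$ if the system is solvable.

Now suppose $V_\delta(x)>1/2$. Let $\omega$ be the total mass of $x$ on the actions $r_j$. Then $\omega<1$, so we may let $x'$ be $x$ conditioned on core actions. Put $\rho=\omega/(1-\omega)$ and $\gamma=\rho/\kappa_0$. No guard lies in $\BR_\delta(x)$, since guards pay $0$. In particular, a best response $j^\circ$ is the default action or a test. These have nonnegative cost on core actions, so $c_{j^\circ}(x)\ge-\Gamma\omega$. For every rule $j\notin\BR_\delta(x)$, it follows that
\[
(1-\omega)\big(1+g_j(x')\big)\ge c_j(x)\ge c_{j^\circ}(x)+1\ge1-\omega-\omega/\kappa_0 .
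\]
That is, $g_j(x')\ge-\gamma$.

Write $G_0=\theta/2$. Each $j\in\BR_\delta(x)$ pays $(1-\omega)(1+G_j(x'))/2>1/2$, which means $G_j(x')>\rho\ge0$. So $x'$ satisfies the hypothesis of the claim.

It remains to bound $\gamma$. If $j^\circ$ is a test, its guard \eqref{eq:cap} holds at $x'$ up to $\gamma$, so $2G_{j^\circ}(x')\le\theta+\rho$. The same inequality is immediate if $j^\circ=0$. Combining it with $G_{j^\circ}(x')>\rho$ gives $\rho<\theta$. Therefore $2q\gamma<2q\theta/\kappa_0=1/64$, and the system is $(1/64)$-solvable.
\end{proof}

\subsection{The Two Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $p=\lfloor1/(9\epsilon)\rfloor$. Then $p\ge1/(18\epsilon)$ and $1/(8p)>\epsilon$. So an $\epsilon$-optimal strategy distinguishes $\uR(\delta)\ge1/2+1/(8p)$ from $\uR(\delta)\le1/2$.

\medskip\noindent\textbf{Part (a).}
Use the linear system of the circuit, with the inputs as $b$ and the gate variables as $z$. It is solvable if the circuit is satisfiable, and it is not $0$-solvable otherwise. Apply Proposition~\ref{prop:sim}(a) with $h=\ell=\lceil\sqrt N/p\rceil\le18\epsilon\sqrt N+1$.

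\medskip\noindent\textbf{Part (b).}
Let $\ell=\lfloor\log(\kappa^*/\epsilon)\rfloor-11\ge1$ and $k=p^2\ell$. Then $k=\Theta(\epsilon^{-2}\log(\kappa^*/\epsilon))$ and $64\cdot2^\ell/p\le1152\cdot2^\ell\epsilon\le\kappa^*$.

Put $h=8\lceil\log\nu\rceil$. Assign to each vertex $u$ a word $C(u)\in\{0,1\}^h$, so that any two words differ in at least $h/4$ positions. The greedy Gilbert--Varshamov procedure does this in time $\poly(\nu)$, because a Hamming ball of radius $h/4$ has at most $2^{0.82h}$ points. Consider the mixed system in variables $b_{i,e}$ and $z_{i,u}$, for $i\in[k]$, $e\in[h]$ and vertices $u$, given by
\[
\sum_uz_{i,u}=1,\qquad\sum_uz_{i,u}C(u)_e=b_{i,e},\qquad z_{i,u}+z_{i',u'}\le1 .
\]
The last inequality is imposed whenever $i\ne i'$ and $u,u'$ are equal or non-adjacent. A $k$-clique makes the system solvable.

Conversely, suppose the system is $\xi$-solvable with $\xi=1/64$, and let $b^*$ be the Boolean vector near $b$. The first two constraints imply, for all $i$ and $e$, that
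\[
\sum_uz_{i,u}\,\one[C(u)_e\ne b^*_{i,e}]\le3\xi .
\]
Average this over $e$. The vertices whose words differ from $b_i^*$ in at least $h/8$ positions then have total $z_i$-weight at most $24\xi$. At most one vertex $u_i$ has a closer word. Since the total weight is at least $1-\xi$, this vertex exists and $z_{i,u_i}\ge1-25\xi$. As $2(1-25\xi)>1+\xi$, the last constraint shows that $u_1,\dots,u_k$ form a $k$-clique.

The system has $N=kh=hp^2\ell$ Boolean variables, so Proposition~\ref{prop:sim}(b) completes the reduction.
\end{proof}

\section{Efficient Learning of RSE}

Suppose now that the payoffs are unknown, and that a query $(i,j)$ returns independent random rewards in $[0,1]$ with means $u_l(i,j)$ and $u_f(i,j)$. Theorem~4 of \cite{GHWX} learns a strategy of value at least $\uR(\delta+4\epsilon)-2\epsilon$ by solving an estimated game exactly, which is NP-hard. The same paper notes that its QPTAS can be substituted for that step. The benchmark already has slack in $\delta$, so Theorem~\ref{thm:relax} applies as well.

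\begin{corollary}\label{cor:learn}
Let $\delta\in(0,1]$ and $\epsilon,\zeta\in(0,1)$. In every game, $O(mn\epsilon^{-2}\log(mn/\zeta))$ queries suffice to find, with probability at least $1-\zeta$, a strategy $x$ with $V_\delta(x)\ge\uR(\delta+4\epsilon)-2\epsilon$. The computation takes time $m^{O(\epsilon^{-2}\log(2/\epsilon))}$ times a fixed polynomial in the size of the data.
\end{corollary}

\begin{proof}
Put $\epsilon'=\epsilon/2$. By Hoeffding's inequality, with probability at least $1-\zeta$ all empirical means are within $\epsilon'$ of the true payoffs. Mark quantities of the empirical game with a tilde. Each difference of follower payoffs changes by at most $2\epsilon'$, so for every strategy $y$,
\[
\BR_\delta(y)\subseteq\widetilde\BR_{\delta+2\epsilon'}(y),\qquad\widetilde\BR_{\delta+3\epsilon'}(y)\subseteq\BR_{\delta+5\epsilon'}(y).
\]
Apply Theorem~\ref{thm:relax} to the empirical game at level $\delta+3\epsilon'$, with accuracy $\epsilon'$ and $\gamma=\epsilon'/(\delta+3\epsilon')$. Then $1/\gamma=O(1/\epsilon)$, and the output satisfies
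\[
V_\delta(x)\ge\tilde V_{\delta+2\epsilon'}(x)-\epsilon'\ge\tilde u_{\mathrm{RSE}}(\delta+3\epsilon')-2\epsilon'\ge\uR(\delta+5\epsilon')-3\epsilon' .
\]
By monotonicity, this is at least $\uR(\delta+4\epsilon)-2\epsilon$.
\end{proof}

\section{Conclusion}

Approximating a robust Stackelberg equilibrium to any nontrivial constant error is exactly as hard as searching through $O(\log^2L)$ nondeterministic bits. This difficulty disappears if the follower's tolerance is bounded away from the inducibility gap by a constant factor, or if it may be changed by a small constant factor. In between, the exponent grows logarithmically with the condition number.

Some questions remain. Our upper and lower bounds do not meet in the window $\epsilon<\kappa<2^{12}\epsilon$. The instances in Theorem~\ref{thm:tight}(b) use a small $\delta$, so a better exponent may be possible when $\delta$ is constant and $\kappa$ is bounded. It would also be interesting to extend both the algorithm and the completeness result to robust Bayesian persuasion \cite{YZ}.

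\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:mw}}
Let $p'$ be obtained from $p$ by a correct update. We use $\ln(1+y)\le y$, and $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$. These give
\begin{align*}
\KL(p^*\|p')-\KL(p^*\|p)&=\ln\big(1+\sigma\ip vp\big)-\sum_\omega p^*(\omega)\ln\big(1+\sigma v(\omega)\big)\\
&\le\sigma\ip v{p-p^*}+\sigma^2\le-\sigma^2 .
\end{align*}
The divergence is at most $\ln|\Omega|$ initially and is never negative. \qed

\subsection{Proof of Lemma~\ref{lem:cube}}
Let $r=p^2$, and take a field of characteristic two whose size lies in $(r,2r]$. Evaluate a uniformly random polynomial of degree at most three at $r$ distinct points, and convert the first bit of each value into a sign. This gives a vector $g\in\{-1,1\}^r$ with uniform, four-wise independent coordinates. Its support $\mathcal G$ has size at most $(2r)^4$. Define
\[
W=\big\{(\sigma_1g,\dots,\sigma_hg):\sigma\in\{-1,1\}^h,\ g\in\mathcal G\big\}.
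\]

We apply the fourth moment method \cite{Ber}. For a nonzero $y\in\mathbb R^r$, the variable $X=\ip gy$ has $\E X^2=\|y\|_2^2$ and $\E X^4\le3\|y\|_2^4$. By H\"older's inequality,
\[
\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge\frac{\|y\|_2}{\sqrt3}\ge\frac{\|y\|_1}{\sqrt3\,p}\ge\theta\|y\|_1 .
\]
Hence, for any $y=(y_1,\dots,y_h)\in(\mathbb R^r)^h$,
\[
\max_{w\in W}\ip wy=\max_{g\in\mathcal G}\sum_{e=1}^h|\ip g{y_e}|\ge\sum_{e=1}^h\E|\ip g{y_e}|\ge\theta\|y\|_1 .
\]
The right-hand side is the maximum of $\ip\cdot y$ over $[-\theta,\theta]^T$. So no hyperplane separates a point of this cube from the convex hull of $W$. \qed

\end{document}
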